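\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak{X}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sH{{\cal H}}
\def\sA{{\cal A}}
\def\ind{{\bf 1}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\oB{\overline{B}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf Necessary and sufficient conditions for the\\ boundary Harnack principle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the uniform and scale invariant boundary Harnack principle at infinity for Hunt processes on metric measure spaces whose jump density satisfies a comparability condition in the target variable. No duality or Feller property is assumed. We also determine all L\'evy processes in $\R^d$, $d\ge2$, for which the principle holds.
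\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J45, 60J50; Secondary 60G51, 60J76.

\noindent{\bf Keywords and phrases:} Boundary Harnack principle, approximate factorization, Hunt process, L\'evy process, overshoot

\section{Introduction}

A boundary Harnack principle (BHP) compares two non-negative harmonic functions near a part of the boundary where both vanish. For isotropic stable processes the first such result is due to Bogdan \cite{Bo}. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08} showed that for these processes the constant can be chosen independently of the open set. Bogdan, Kumagai and Kwa\'snicki \cite{BKuK} treated Feller processes in duality on metric measure spaces, and Grzywny and Kwa\'snicki \cite{GK} applied their result to unimodal L\'evy processes.

More recently, Cao and Chen \cite{CC} proved a uniform and scale invariant BHP without duality. They assume that the jump kernels at nearby starting points are comparable, together with bounds on their tails and on the distribution of exit times. Within a class of processes in duality, Chen and Wang \cite{CW1} characterized the scale invariant BHP in a given open set by an estimate of its Green function. In \cite{CW2} they weakened the assumptions of \cite{BKuK} for the BHP at a fixed scale.

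These results concern finite boundary points. At infinity, the stable case was settled by the Kelvin transform in \cite{Kwa}, and a class of subordinate Brownian motions was treated in \cite{KSV14}. To our knowledge the most general result is that of Kim, Song and Vondra\v cek \cite[Theorem 2.1]{KSV}. They proved the approximate factorization
\begin{equation}\label{e:intro}
u(x)\asymp P_D(x,z_0)\int_{B(z_0,2ar)}u\,dm,\qquad x\in D,\ d(x,z_0)>8r,
\end{equation}
where $1<a<2$, the open set $D$ lies outside $\oB(z_0,r)$, and $u\ge0$ is regular harmonic in $D$ and vanishes on the rest of $\oB(z_0,r)^c$. Their process is conservative, Feller and strongly Feller, has a dual with the same properties, and satisfies Hunt's hypothesis. They also assume cut-off functions in the domains of both generators, comparability of the jump density in both variables, and a bound on the Green function of the complement of a ball.

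In this paper we identify the conditions that are actually needed. Theorem \ref{t:main} gives the factorization, outside $B(z_0,ar)$ for every $a>1$, for a Hunt process whose jump density is comparable in the target variable only. The main assumption is that the process leaves a ball by a long jump with probability bounded below. If the assumptions are made only above some scale $r_0>0$, one local estimate at scale $r_0$ is added. Theorem \ref{t:iff} shows that the last two assumptions are necessary for the BHP to hold around all centers. Theorem \ref{t:levy} has no a priori assumption: it describes all L\'evy processes in $\R^d$, $d\ge2$, that satisfy the BHP at infinity. The results cover operators of variable order, which are outside the scope of both \cite{KSV} and \cite{CC}.

The main step is a comparison with a single barrier. It blows up at the inner edge of an annulus, nearly vanishes at the outer edge, and decays at infinity. It does the work of both the Green function bound and the cut-off functions of \cite{KSV}. Weighted suprema are a familiar tool for non-local operators, see \cite{BL,CS,RS}. The lower bound is deduced from the upper bound along the lines of \cite{KSV}. Testing the BHP against the probability of one long jump is an idea used in \cite{CW1}, and Lemma \ref{l:mean} adapts the gradual killing of \cite{BKuK}.

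We now fix the setting. Let $(\X,d)$ be an unbounded metric space in which closed bounded sets are compact, and let $m$ be a Radon measure with full support. Let $X=(X_t,\P_x)$ be a Hunt process on $\X$ with L\'evy system $(J(x,dy),dt)$. It may have a diffusion part and a finite lifetime. We set $X_\infty=\partial$, the cemetery, and $f(\partial)=0$ for every function $f$. For open $W$, let $\tau_W:=\inf\{t\ge0:X_t\notin W\}$ and
$$
H_Wf(x):=\E_xf(X_{\tau_W}),\qquad G_Wf(x):=\E_x\int_0^{\tau_W}f(X_t)\,dt .
$$
A function $u\ge0$ is regular harmonic in $D$ if $u=H_Du$. For open $W\subset D$, the strong Markov property gives $H_WH_D=H_D$ and $G_D=G_W+H_WG_D$. With $Jf(x):=\int f(y)J(x,dy)$, the Ikeda--Watanabe formula states that
\begin{equation}\label{e:IW}
H_Wf=G_W(Jf)\ \text{ in }W,\qquad\text{if } f\ge0 \text{ vanishes on }\overline W .
\end{equation}

Section \ref{s:results} contains the assumptions and the three theorems, which are proved in Sections \ref{s:proof}, \ref{s:nec} and \ref{s:levy} respectively. Section \ref{s:ex} gives examples.

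Notation: $B(x,r)$ and $\oB(x,r)$ are the open and the closed ball, and $V(x,r):=m(B(x,r))$. Functions are universally measurable. The letters $c,c_1,c_2,\dots$ denote positive constants, numbered afresh in each proof. We write $f\asymp g$ if $c^{-1}g\le f\le cg$.

\section{Assumptions and main results}\label{s:results}

Fix $z_0\in\X$ and write $|x|:=d(x,z_0)$, $B_r:=B(z_0,r)$ and $V(r):=V(z_0,r)$. The following assumptions involve constants $r_0\ge0$, $C_0\ge2$ and $\theta\ge1$.

\smallskip\noindent
{\bf V}$(z_0,r_0)$: $V(2r)\le C_0V(r)$ for all $r>r_0$.

\smallskip\noindent
{\bf J}$(z_0,r_0)$: For $|x|>r_0$ and $d(x,y)>r_0$ we have $J(x,dy)=j(x,y)m(dy)$, where $j$ is a positive finite Borel function, and
\begin{equation}\label{e:J}
\max\left\{\frac{j(x,y)}{j(x,z_0)},\frac{j(x,z_0)}{j(x,y)}\right\}\le C_0\left(\frac{|x|}{d(x,y)}+\frac{d(x,y)}{|x|}\right)^{\theta}.
\end{equation}

\noindent
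Note that \eqref{e:J} never compares two different starting points. For open $D\subset\oB_{r_0}^{\,c}$ we define the Poisson kernel
$$
P_D(x,z_0):=\E_x\int_0^{\tau_D}j(X_t,z_0)\,dt .
$$

\noindent
{\bf E}$(z_0,r_0)$: For all $x\in\X$ and $s>0$ with $r_0\le s\le|x|/2$,
\begin{equation}\label{e:E}
\P_x\big(X_{\tau_{B(x,s)}}\in B(x,2s)\big)\le1-C_0^{-1}.
\end{equation}

\noindent
The last assumption concerns the single scale $r_0$, and is void if $r_0=0$.

\smallskip\noindent
{\bf L}$(z_0,r_0)$: If $|x|\ge2r_0$, $W$ is open, $x\in W\subset B(x,r_0)$, and $f\ge0$ is bounded and vanishes outside $B(x,2r_0)\setminus B(x,r_0)$, then
$$
H_Wf(x)\le C_0(|x|/r_0)^\theta\,P_W(x,z_0)\int_\X H_Wf\,dm .
$$

For open $D\subset\oB_r^{\,c}$, let $\sH(D,z_0,r)$ be the class of functions $u:\X\to[0,\infty)$ that are regular harmonic in $D$ and vanish outside $D\cup\oB_r$.

\begin{thm}\label{t:main}
Assume {\bf V}$(z_0,r_0)$, {\bf J}$(z_0,r_0)$, {\bf E}$(z_0,r_0)$ and {\bf L}$(z_0,r_0)$. For every $a>1$ there are $K$ and $C_1$, depending only on $a$, $C_0$ and $\theta$, with the following property. If $r>Kr_0$, $D\subset\oB_r^{\,c}$ is open and $u\in\sH(D,z_0,r)$, then
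\begin{equation}\label{e:F}
C_1^{-1}P_D(x,z_0)\int_{B_{ar}}u\,dm\le u(x)\le C_1P_D(x,z_0)\int_{B_{ar}}u\,dm,\qquad x\in D\setminus B_{ar}.
\end{equation}
\end{thm}

\begin{corollary}[Boundary Harnack principle at infinity]\label{c:bhp}
In the setting of Theorem \ref{t:main}, with $C=C_1^4$, for every open $D\subset\oB_r^{\,c}$,
\begin{equation}\label{e:BHP}
u(x)v(y)\le C\,u(y)v(x),\qquad u,v\in\sH(D,z_0,r),\quad x,y\in D\setminus B_{ar}.
\end{equation}
\end{corollary}

We say that $X$ \emph{satisfies the BHP at infinity} if there are $a>1$, $C\ge1$ and $r_1\ge0$ such that \eqref{e:BHP} holds for all $z_0\in\X$, all $r>r_1$ and all open $D\subset\oB_r^{\,c}$. This definition involves neither $m$ nor $j$.

\begin{thm}\label{t:iff}
Assume that {\bf V}$(z,r_0)$ and {\bf J}$(z,r_0)$ hold for all $z\in\X$, with the same $j$, $C_0$ and $\theta$. Assume also that
\begin{equation}\label{e:UP}
\text{for all $x\in\X$ and $s>r_0$ there is $z\in\X$ with $s\le d(x,z)\le C_0s$.}
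\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[\rm(a)] $X$ satisfies the BHP at infinity.
\item[\rm(b)] For every $a>1$ there are $C_1$ and $r_1$ such that \eqref{e:F} holds for all $z_0$, all $r>r_1$, and all $D$ and $u$ as in Theorem \ref{t:main}.
\item[\rm(c)] For some $r_2\ge r_0$, {\bf E}$(z,r_2)$ and {\bf L}$(z,r_2)$ hold for all $z\in\X$, with constants independent of $z$.
\end{itemize}
If $r_0=0$, the equivalence also holds with $r_1=r_2=0$. In that case the BHP at infinity for all $r>0$ is equivalent to \eqref{e:E} for all $x\in\X$ and $s>0$, with some constant.
\end{thm}

Now let $X$ be a L\'evy process in $\R^d$ with Gaussian matrix $Q$, L\'evy measure $\nu$, and drift $b$ relative to the truncation $\ind_{\{|y|<1\}}$. Its Pruitt function and its resolvent measures are
\begin{gather*}
h(r):=\frac{\operatorname{tr}Q}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy)+\frac1r\left|b+\int y\big(\ind_{\{|y|<r\}}-\ind_{\{|y|<1\}}\big)\nu(dy)\right|,\\
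U^q(dy):=\int_0^\infty e^{-qt}\,\P_0(X_t\in dy)\,dt,\qquad q>0 .
\end{gather*}

\begin{thm}\label{t:levy}
Let $X$ be a non-constant L\'evy process in $\R^d$, where either $d\ge2$, or $d=1$ and $X$ is symmetric. Then $X$ satisfies the BHP at infinity if and only if the following three conditions hold.
\begin{itemize}
\item[\rm(i)] Outside some ball, $\nu$ has a positive density $j$ such that $j(y)\le cj(y')$ whenever $|y|/2\le|y'|\le2|y|$.
\item[\rm(ii)] $h(r)\le c\,\nu(\{|y|\ge r\})$ for all large $r$.
\item[\rm(iii)] Outside some ball, $U^1$ has a bounded density.
\end{itemize}
In that case \eqref{e:F} holds for every $a>1$ and all large $r$, with $m$ the Lebesgue measure.
\end{thm}

For a non-symmetric process on the line, the proof shows that under (i) the BHP at infinity is equivalent to (ii) and (iii). We do not classify one-dimensional processes whose two tails are not comparable.

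\begin{remark}{\rm
(1) At a single center, the hypotheses of Theorem \ref{t:main} are not formally implied by those of \cite{KSV}. They are implied when the latter hold at all centers with common constants, as in the examples of \cite{KSV}. Indeed, the volume conditions there give {\bf V} and \eqref{e:UP}. Their assumptions {\bf B2-a} and {\bf C2} give $j(x,y)\asymp1/(V(x,t)\Phi(x,t))$ for large $t=d(x,y)$, where $\Phi$ is their doubling scale function, and this gives {\bf J}. Then {\bf E} and {\bf L} follow from \cite[Corollary 2.2]{KSV} and Theorem \ref{t:iff}.

(2) In \cite{KSV}, $u$ need not vanish at irregular boundary points. In that setting these points form a polar set of measure zero, so one may redefine $u$ to be zero there.

(3) Assumption {\bf J} is essentially forced by \eqref{e:F}. Suppose that $\X=\R^d$, $d\ge2$, $m$ is the Lebesgue measure, $j$ is positive and continuous off the diagonal, and (b) holds. Apply \eqref{e:F} with $a=2$, $|x|>2r$, $D=B(x,\eps)$ and $u=H_Df$, $0\le f\in C_c(B_r)$. Dividing by $\E_x\tau_D$ and letting $\eps\to0$ gives $j(x,y)\asymp j(x,z_0)$ for $y\in B_r$. Chains of such balls around $x$ then give \eqref{e:J} for some $r_0$.}
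\end{remark}

\section{Proof of the factorization}\label{s:proof}

In this section constants depend only on $C_0$, $\theta$ and the ratios $a$, $b$.

\begin{lemma}\label{l:basic}
Assume {\bf V}$(z_0,r_0)$ and {\bf J}$(z_0,r_0)$.

\noindent{\rm(a)} Let $b>1$ and $(b-1)r>r_0$. If $O\subset\oB_{br}^{\,c}$ is open and $f\ge0$ vanishes outside $\oB_r$, then $H_Of\asymp P_O(\cdot,z_0)\int f\,dm$ in $O$.

\noindent{\rm(b)} If $r>2r_0$ and $D\subset\oB_r^{\,c}$ is open, then $P_D(\cdot,z_0)\le c/V(r)$.
\end{lemma}
\pf For $w\in O$ and $y\in\oB_r$ we have $d(w,y)>r_0$ and $1-1/b\le d(w,y)/|w|\le2$. So $j(w,y)\asymp j(w,z_0)$, and (a) follows from \eqref{e:IW}. By (a), $1\ge H_D\ind_{B_{r/2}}\ge cV(r/2)P_D(\cdot,z_0)$ in $D$, which gives (b). \qed

\begin{prop}\label{p:upper}
Under the assumptions of Theorem \ref{t:main}, the upper bound in \eqref{e:F} holds for every $a>1$.
\end{prop}
\pf {\it Step 1: reductions.} It suffices to treat $a\le2$. Divide $d$ by $r$ and $m$ by $V(r)$, and multiply $j$ by $V(r)$. This preserves the assumptions and the conclusion, so we may assume that $r=1$, $V(1)=1$ and $r_0<1/K$.

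We may also assume that $D$ and $u$ are bounded. Indeed, let $D_n:=D\cap B_n$ and $u_n:=H_{D_n}((u\wedge n)\ind_{\oB_1})$. Then $u_n\in\sH(D_n,z_0,1)$, $u_n\le u$ and $P_{D_n}\le P_D$. On $\{X_{\tau_D}\in\oB_1\}$ the path is bounded on $[0,\tau_D]$, so $\tau_{D_n}=\tau_D$ for large $n$. Hence $u_n\to u$ in $D$.

Put $p:=P_D(\cdot,z_0)$ and $\Lambda:=\int_{B_a}u\,dm$. By Lemma \ref{l:basic}(b), $p\le c_1$. Let $c_0:=1/C_0$ and $N:=\theta+1+\log_2C_0$. Summing over dyadic annuli, we get
\begin{equation}\label{e:int}
\int_{\{|y|>1\}}|y|^{\theta-N}m(dy)\le c .
\end{equation}
Write $a=1+5\eta$, $t_1:=1+\eta$ and $t_2:=1+3\eta$. Choose $\gamma\in(0,1/4]$ with
$$
(1-c_0)\Big(\frac{1+2\gamma}{1-2\gamma}\Big)^N\le1-\frac{c_0}2 ,
$$
and take $K:=2/(\gamma\eta)$. Thus $r_0/\gamma<\eta/2$ and $2r_0<\eta/4$.

\smallskip\noindent
{\it Step 2: the barrier.} Let $0<\eps<\eta$. No constant below depends on $\eps$. For $|y|>t_1$ define
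$$
n(y):=\eps+(a-|y|)^+,\qquad g(y):=\Big(\frac{n(y)}{|y|-t_1}\Big)^N,\qquad \delta(y):=(|y|-t_1)\wedge\big(\eps+\big||y|-a\big|\big).
$$
The function $\delta$ is positive and $1$-Lipschitz. We claim that
\begin{align}
(1-c_0)g(y)&\le(1-c_0/2)g(x)&&\text{if }|x|>t_1,\ d(x,y)\le2\gamma\delta(x),\label{e:g1}\\
g(y)&\le c\,(\delta(y)\wedge1)^N|y|^{-N}&&\text{if }|y|>t_2,\label{e:g2}\\
1\le\delta(x)^{-\theta}&\le c\,g(x)&&\text{if }t_1<|x|\le1+4\eta.\label{e:g3}
\end{align}
In \eqref{e:g1} we have $|y|-t_1\ge(1-2\gamma)(|x|-t_1)>0$, so it is enough to check that $n(y)\le(1+2\gamma)n(x)$. If $|x|\le a$, this holds because $\delta(x)\le n(x)$. If $|x|>a$, it holds because $a-|y|\le a-|x|+2\gamma(\eps+|x|-a)\le2\gamma\eps$. In \eqref{e:g2} we have $n(y)\le\frac32(\delta(y)\wedge1)$ and $|y|-t_1\ge\eta|y|$. In \eqref{e:g3} we have $n(x)\ge\eta$, $|x|-t_1\le3\delta(x)$ and $\delta(x)\le1$. This proves the claim.

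Let $\Omega:=D\cap\{|x|>t_1\}$, which we may assume non-empty. With a constant $M\ge1$ to be chosen, set
$$
\lambda:=\sup_{\Omega}\frac{u}{g+Mp}.
$$
Since $\Omega$ is bounded, $\inf_\Omega g>0$, and so $\lambda<\infty$. Note that $u\le\lambda(g+Mp)$ on all of $\{|y|>t_1\}$. We will prove that $\lambda\le c\Lambda$.

Fix $x\in\Omega$ and put
$$
s:=\max\{\gamma\delta(x),r_0\},\qquad W:=D\cap B(x,s),\qquad\tau:=\tau_W,\qquad q:=P_W(x,z_0).
$$
Then $s\le|x|/2$, the ball $B(x,2s)$ does not meet $\oB_1$, and
\begin{equation}\label{e:q}
\E_xp(X_\tau)=p(x)-q,\qquad q\le c_1 .
\end{equation}
Consider the disjoint events
\begin{gather*}
\Gamma_1:=\{X_\tau\in D\cap B(x,2s)\},\qquad\Gamma_2:=\{X_\tau\in\oB_{t_2}\setminus B(x,2s)\},\\
\Gamma_3:=\{X_\tau\in\X\setminus(\oB_{t_2}\cup B(x,2s))\}.
\end{gather*}
Since $u$ vanishes on $B(x,2s)\setminus D$, we have $u(x)=I_1+I_2+I_3$, where $I_k:=\E_x[u(X_\tau);\Gamma_k]$.

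\smallskip\noindent
{\it Step 3: long jumps.} Let $w\in W$ and $y\notin B(x,2s)$. Then $d(w,y)>s$ and $d(w,y)\ge d(x,y)/2$. Since $|w|>1$, \eqref{e:J} and the triangle inequality give
\begin{equation}\label{e:jw}
j(w,y)\le C_0\Big(2+|y|+\frac{|y|}{d(w,y)}\Big)^\theta j(w,z_0).
\end{equation}

Suppose first that $|y|\le t_2$. If $|x|\le1+4\eta$, we use $d(w,y)\ge\gamma\delta(x)$ and \eqref{e:g3}. Otherwise $d(w,y)\ge\eta/2$. In both cases $j(w,y)\le c(1+g(x))j(w,z_0)$. By \eqref{e:IW} and \eqref{e:q},
\begin{equation}\label{e:I2}
I_2\le c(1+g(x))q\Lambda\le c_2\Lambda(q+g(x)).
\end{equation}

Suppose next that $|y|>t_2$. Then $\delta(y)\le\delta(x)+d(x,y)\le(\gamma^{-1}+2)d(w,y)$. So \eqref{e:jw} and \eqref{e:g2} give
$$
g(y)j(w,y)\le c\,g(y)|y|^\theta(\delta(y)\wedge1)^{-\theta}j(w,z_0)\le c\,|y|^{\theta-N}j(w,z_0).
$$
By \eqref{e:IW} and \eqref{e:int}, $\E_x[g(X_\tau);\Gamma_3]\le c_3q$. Hence
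\begin{equation}\label{e:I3}
I_3\le c_3\lambda q+\lambda M\,\E_x[p(X_\tau);\Gamma_3].
\end{equation}

\noindent
{\it Step 4: short exits.} We show that
\begin{equation}\label{e:I1}
I_1\le(1-c_0/2)\lambda g(x)+c_4\lambda q+c_5\Lambda g(x)+\lambda M\,\E_x[p(X_\tau);\Gamma_1].
\end{equation}
On $\Gamma_1$ we have $X_\tau\notin B(x,s)$ and $\tau=\tau_{B(x,s)}$.

If $\gamma\delta(x)\ge r_0$, then $\P_x(\Gamma_1)\le1-c_0$ by \eqref{e:E}. So \eqref{e:I1} follows from \eqref{e:g1} and $u\le\lambda(g+Mp)$.

Otherwise $s=r_0>0$ and $\delta(x)<r_0/\gamma<\eta/2$. In particular $|x|<3$. Put $A:=B(x,2r_0)\setminus B(x,r_0)$. There are two cases.

If $|x|-t_1<r_0/\gamma$, then $B(x,2r_0)\subset B_a$. The function $H_W(u\ind_A)$ is at most $u$ and vanishes outside $B(x,2r_0)$. By {\bf L}$(z_0,r_0)$, \eqref{e:q} and \eqref{e:g3},
$$
I_1\le H_W(u\ind_A)(x)\le c\,r_0^{-\theta}q\Lambda\le c\,\delta(x)^{-\theta}\Lambda\le c_5\Lambda g(x).
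$$

If $\eps+\big||x|-a\big|<r_0/\gamma$, then every $y\in B(x,2r_0)$ satisfies $t_2<|y|<4$ and $\delta(y)\le(\gamma^{-1}+2)r_0$. Thus $g(y)\le cr_0^N$ by \eqref{e:g2}. By {\bf L}$(z_0,r_0)$ we have $\P_x(\Gamma_1)\le H_W\ind_A(x)\le c\,r_0^{-\theta}qV(4)$. Hence $\E_x[g(X_\tau);\Gamma_1]\le c_4q$, and \eqref{e:I1} holds in this case too.

\smallskip\noindent
{\it Step 5: conclusion.} The constants $c_2,\dots,c_5$ do not depend on $M$. Take $M:=c_3+c_4+1$ and $c_6:=c_2+c_5$. Adding \eqref{e:I2}--\eqref{e:I1} and using \eqref{e:q}, we obtain
$$
u(x)\le\lambda\big[(1-c_0/2)g(x)+Mp(x)-q\big]+c_6\Lambda(g(x)+q).
$$
If $c_6\Lambda<c_0\lambda/4$, it follows that $u\le\lambda[(1-c_0/4)g+Mp]$ in $\Omega$. Since $\inf_\Omega g>0$ and $p$ is bounded, this contradicts the definition of $\lambda$. Therefore $\lambda\le4c_6\Lambda/c_0$. For $x\in D$ with $|x|\ge a$ we get
$$
u(x)\le c\Lambda\big((\eps/4\eta)^N+Mp(x)\big),
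$$
and we let $\eps\to0$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Only the lower bound remains. Let $b:=a^{1/3}$, $O:=D\setminus\oB_{b^2r}$ and $x\in D\setminus B_{ar}$, and take $K$ large. By Lemma \ref{l:basic}(a),
\begin{equation}\label{e:low}
u(x)\ge H_O(u\ind_{B_{br}})(x)\ge c\,P_O(x,z_0)\int_{B_{br}}u\,dm .
\end{equation}
We use Lemma \ref{l:basic}(b), and then Proposition \ref{p:upper} with radius $b^2r$ and ratio $b$:
\begin{align*}
P_D(x,z_0)&\le P_O(x,z_0)+\frac{c}{V(r)}H_O\ind_{\oB_{b^2r}}(x)\\
&\le\Big(1+c\frac{V(ar)}{V(r)}\Big)P_O(x,z_0)\le c\,P_O(x,z_0).
\end{align*}
The same two results, now with radius $r$ and ratio $b$, give $u\le cV(r)^{-1}\int_{B_{br}}u\,dm$ outside $B_{br}$. Hence $\int_{B_{ar}}u\,dm\le c\int_{B_{br}}u\,dm$. Inserting both estimates in \eqref{e:low} finishes the proof. \qed

Since $P_D(x,z_0)>0$ for $x\in D$, the integrals in \eqref{e:F} are finite, and Corollary \ref{c:bhp} follows.

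\section{Necessity of the assumptions}\label{s:nec}

In this section we work under the hypotheses of Theorem \ref{t:iff}. The first lemma extracts an upper bound from the BHP by attaching a distant ball to the open set.

\begin{lemma}\label{l:weak}
Suppose that $X$ satisfies the BHP at infinity with constants $a$, $C$, $r_1$. There is $c$ such that for all $z\in\X$, $r>\max\{2r_0,r_1\}$, bounded open $D\subset\oB(z,r)^c$ and bounded $u\in\sH(D,z,r)$,
$$
u(x)\le c\,P_D(x,z)\int_\X u\,dm,\qquad x\in D\setminus B(z,ar).
$$
\end{lemma}
\pf Choose $R>ar$ with $S:=D\cup\oB(z,r)\subset\oB(z,R)$. For $d(y,z)>2R+1$, let $O:=B(y,1)$ and
$$
u_y:=H_{D\cup O}(u\ind_{\oB(z,r)}),\qquad v_y:=H_{D\cup O}\ind_{B(z,r/2)}.
$$
Both functions belong to $\sH(D\cup O,z,r)$. Lemma \ref{l:basic}(a), with $b=2$ and radius $R$, gives
$$
u_y(y)=H_O(u_y\ind_S)(y)\le c_1P_O(y,z)\int_Su_y\,dm,\qquad v_y(y)\ge c_2P_O(y,z)V(z,r/2).
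$$
Here $0<P_O(y,z)<\infty$. Thus \eqref{e:BHP} yields
\begin{equation}\label{e:far}
u_y(x)\le c\,\frac{v_y(x)}{V(z,r/2)}\int_Su_y\,dm .
\end{equation}
For $w\in D$ we have $0\le u_y(w)-u(w)\le\|u\|_\infty\P_w(X_{\tau_D}\in B(y,1))$, which tends to zero as $d(y,z)\to\infty$. So $u_y\to u$ boundedly on $S$. In the same way $v_y(x)\to H_D\ind_{B(z,r/2)}(x)$, and this limit is at most $cV(z,r/2)P_D(x,z)$ by Lemma \ref{l:basic}(a). Now pass to the limit in \eqref{e:far}. \qed

\noindent{\bf Proof of Theorem \ref{t:iff}.} Theorem \ref{t:main}, with $r_2$ in place of $r_0$, shows that (c) implies (b). Clearly (b) implies (a).

Assume (a), and let $s>8a\max\{r_0,r_1\}$ and $r:=s/(2a)$. Let $x\in W\subset B(x,s)$ with $W$ open, and let $f\ge0$ be bounded and vanish outside $A:=B(x,2s)\setminus B(x,s)$. We claim that
\begin{equation}\label{e:Ls}
H_Wf(x)\le c\,\Big(\frac{d(x,z)}s\Big)^\theta P_W(x,z)\int_\X H_Wf\,dm\qquad\text{whenever }d(x,z)\ge2s .
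\end{equation}
By volume doubling, $A$ is covered by a bounded number of balls $B(z_i,r)$ with $z_i\in A$. Let $u_i:=H_W(f\ind_{B(z_i,r)})$ and $D_i:=W\setminus\oB(z_i,r)$. Then $u_i\in\sH(D_i,z_i,r)$, $u_i\le H_Wf\le\sum_ku_k$ and $d(x,z_i)\ge2ar$. By Lemma \ref{l:weak},
$$
u_i(x)\le c\,P_{D_i}(x,z_i)\int_\X H_Wf\,dm .
$$
For $w\in D_i$ we have $r<d(w,z_i)<3s$ and $d(x,z)/2<d(w,z)<2d(x,z)$. Hence \eqref{e:J} gives $j(w,z_i)\le c(d(x,z)/s)^\theta j(w,z)$. Summing over $i$ proves \eqref{e:Ls}, which is {\bf L}$(z,s)$.

Now take $W=B(x,s)$ and $f=\ind_A$, so that $\pi:=H_Wf(x)$ is the left side of \eqref{e:E}. By \eqref{e:UP} there is $z$ with $3s\le d(x,z)\le3C_0s$. Using \eqref{e:Ls}, volume doubling and Lemma \ref{l:basic}(a), we get
$$
\pi\le c\,P_W(x,z)V(x,2s)\le c\,P_W(x,z)V(z,s)\le c_1\P_x\big(X_{\tau_W}\in B(z,s)\big)\le c_1(1-\pi).
$$
The last step holds because $B(z,s)$ and $B(x,2s)$ are disjoint. Thus $\pi\le c_1/(1+c_1)$, and (c) holds with any $r_2>8a\max\{r_0,r_1\}$. If $r_0=r_1=0$, we have obtained \eqref{e:E} for all $s>0$, so (c) holds with $r_2=0$. \qed

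\section{L\'evy processes}\label{s:levy}

Let $X$ be a non-constant L\'evy process in $\R^d$. Now $|\cdot|$ is the Euclidean norm, $B_r=B(0,r)$, and constants may depend on $X$. We use Pruitt's estimate
\begin{equation}\label{e:pruitt}
\E_0\tau_{B_r}\asymp1/h(r),\qquad r>0,
\end{equation}
see \cite{P} and the appendix of \cite{CW1}. In particular these expectations are finite.

\begin{lemma}\label{l:nu}
Let $d\ge2$, or let $d=1$ and $X$ be symmetric. If $X$ satisfies the BHP at infinity, then condition {\rm(i)} of Theorem \ref{t:levy} holds.
\end{lemma}
\pf Let $a$, $C$, $r_1$ be the constants of the BHP, and let $r>r_1$.

{\it Step 1: $\nu$ has unbounded support.} Suppose that all jumps have length at most $R$, and let first $d\ge2$. Choose $w\ne0$ in the support of the law of $X_1-X_0$ and a unit vector $e\perp w$. Put $\eps:=|w|/(8a)$. For some $R'$, the event
$$
\Big\{|X_1-X_0-w|<\eps,\ \sup_{t\le1}|X_t-X_0|<R'\Big\}
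$$
has positive probability. Let $n:=\lfloor ar/|w|\rfloor+1$, and take $r>2R$ so large that $n\eps+R'<r/4$. Define
\begin{gather*}
T_\pm:=\{y:\pm y\cdot e>r/4\},\qquad D:=(T_+\cup T_-)\setminus\oB_r,\\
u_\pm:=H_D\ind_{T_\pm\cap\oB_r},\qquad x_\pm:=\pm re/2-nw .
\end{gather*}
Then $|x_\pm|>ar$. If the event above occurs in $n$ successive unit time intervals, the process started at $x_\pm$ stays in $T_\pm$ up to time $n$, and $X_n\in B_r$. Hence $u_\pm(x_\pm)>0$. No jump leads from $\overline T_\mp$ to $T_\pm$, so $u_\pm(x_\mp)=0$. This contradicts \eqref{e:BHP}.

If $d=1$ and $X$ is symmetric, then $X$ oscillates. The same contradiction arises with $T_\pm:=\{\pm y>0\}$ and $x_\pm:=\pm2ar$.

{\it Step 2: two small balls.} Let $f,g\in C_c(B_r)$ be non-negative. The function $Jf(x)=\int f(x+y)\nu(dy)$ is continuous on $\oB_r^{\,c}$ and tends to zero at infinity. We claim that
\begin{equation}\label{e:rank}
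Jg(x)Jf(x')\le C\,Jg(x')Jf(x),\qquad|x|,|x'|>ar .
\end{equation}
By continuity we may assume that $x\ne x'$ and that $\pm(x-x')$ are not atoms of $\nu$. Let $D:=B(x,\eps)\cup B(x',\eps)$ and $t_\eps:=\E_0\tau_{B_\eps}$. For small $\eps$, \eqref{e:IW} gives
$$
0\le H_Df(x)-G_{B(x,\eps)}(Jf)(x)\le\|f\|_\infty\,t_\eps\,\nu(B(x'-x,2\eps)).
$$
Thus $H_Df(x)/t_\eps\to Jf(x)$ as $\eps\to0$. The same holds at $x'$ and for $g$, so \eqref{e:rank} follows from \eqref{e:BHP}.

{\it Step 3: translations.} Let $0\le f\in C_c(B_{r/2})$ be non-zero and let $0<|\xi|<r/2$. With $g=f(\cdot+\xi)$, \eqref{e:rank} becomes
\begin{equation}\label{e:shift}
Jf(x+\xi)Jf(x')\le C\,Jf(x'+\xi)Jf(x),\qquad|x|,|x'|>ar .
\end{equation}
By Step 1, $x$ can be chosen with $Jf(x+\xi)>0$. So for $|x'|>ar$, $Jf(x')>0$ implies $Jf(x'+\xi)>0$. Therefore $\{Jf>0\}$ is open and closed in $\{|x|>ar\}$. It meets every component, by Step 1 and, if $d=1$, by symmetry. Hence $Jf>0$ on $\{|x|>ar\}$.

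Since $Jf(n\xi)\to0$, there is $n$ with $|n\xi|>ar$ and $Jf((n+1)\xi)\le Jf(n\xi)$. Taking $x'=n\xi$ in \eqref{e:shift}, we get $Jf(x+\xi)\le CJf(x)$ for $|x|>ar$. As $f$, $x$ and $\xi$ are arbitrary, $\nu(A+\xi)\le C\nu(A)$ for all Borel $A\subset\{|y|>ar\}$ and $|\xi|<r/2$. Consequently
\begin{equation}\label{e:nuA}
C^{-1}\nu(A)\le\nu(A+\xi)\le C\nu(A),\qquad A\subset\{|y|>(a+1)r\},\quad|\xi|<r/2 .
\end{equation}
Averaging over $\xi$ gives $\nu(A)\asymp r^{-d}\int_A\nu(B(y,r/2))\,dy$ for such $A$. In particular $\nu$ has a density $j$ outside a ball.

Apply \eqref{e:nuA} to balls of radius $r/2$, along chains of bounded length in the annulus $\{(a+2)r<|y|<8(a+2)r\}$; if $d=1$, use symmetry as well. We find that almost everywhere on this annulus $j$ is comparable to a positive number, with comparison constants independent of $r$. Let $r$ run through the large powers of $2$ and modify $j$ on a null set. This gives (i). \qed

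For the rest of this section we assume (i), say on $\{|y|>\rho\}$ with $\rho>0$. Then $j$ is bounded on this set, by $\|j\|$ say, because $|y|^dj(y)\le c\,\nu(\{|y'|\ge|y|\})$. The hypotheses of Theorem \ref{t:iff} hold with $r_0=\rho$ and $j(x,y)=j(y-x)$.

Let $Y$ be the L\'evy process obtained from $X$ by removing the jumps longer than $\rho$. The time $\sigma$ of the first such jump is exponential with rate $\lambda:=\nu(\{|y|>\rho\})>0$ and is independent of $Y$. Let $U_Y^q$ denote the resolvent measures of $Y$.

\begin{lemma}\label{l:res}
If {\rm(iii)} holds, then $U_Y^\lambda$ has a bounded density outside some ball.
\end{lemma}
\pf We have $U_Y^{1+\lambda}\le U^1$. So it suffices to show that if $U_Y^q$ has a bounded density on $\{|y|>R\}$, then $U_Y^{3q/4}$ has one on $\{|y|>2R\}$.

Let $\mu_t$ be the law of $Y_t$ under $\P_0$, and let $\mu_t'$ be its restriction to $\{|y|>R\}$. On $\{|y|>2R\}$ we have $\mu_t\le\mu_s'*\mu_{t-s}+\mu_s*\mu_{t-s}'$. Averaging over $s\in[t/3,2t/3]$ gives, on this set,
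$$
\mu_t\le6\int_{t/3}^{2t/3}\mu_s'*\mu_{t-s}\,ds,\qquad t\ge1 .
$$
For these $s$ we have $3t/4\ge s+(t-s)/12$. Hence, on $\{|y|>2R\}$,
$$
U_Y^{3q/4}\le e^qU_Y^q+6\big(\ind_{\{|y|>R\}}U_Y^q\big)*U_Y^{q/12}.
$$
Both terms have bounded densities there. \qed

The next lemma uses the killing method of \cite{BKuK}. We keep the killing rate bounded, so that neither the strong Feller property nor Hunt's hypothesis is needed.

\begin{lemma}\label{l:mean}
If {\rm(iii)} holds, there are $R>\rho$ and $c$ with the following property. If $u\ge0$ is bounded and $u(0)\le\E_0u(X_T)$ for all stopping times $T\le\tau_{B_R}$, then $u(0)\le c\int u(y)\,dy$.
\end{lemma}
\pf By Lemma \ref{l:res}, $U_Y^\lambda(dy)\le c_1dy$ on some $\{|y|>R_0\}$. Put $R_1:=R_0+1$, $R_2:=R_1+\rho$ and $R:=R_2+2+\rho$. Choose $\varphi\in C_c^\infty(B_{R_2+1})$ with $0\le\varphi\le1$ and $\varphi=1$ on $\oB_{R_2}$. Let $\wh Y$ be the dual process of $Y$, with generator $\wh\sA$, and let $c_2:=1+\|\wh\sA\varphi\|_\infty$. Choose a continuous $\chi$ with $0\le\chi\le c_2$, $\chi=0$ on $B_{R_1}$ and $\chi=c_2$ outside $B_{R_2}$. For $\eps>0$ put $\psi:=\chi/(\varphi+\eps)$ and
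$$
GF(x):=\E_x\int_0^\infty\exp\Big(-\lambda t-\int_0^t\psi(Y_s)ds\Big)F(Y_t)\,dt .
$$
Define $\wh G$ in the same way from $\wh Y$. By time reversal, $G$ and $\wh G$ are adjoint with respect to the Lebesgue measure. We claim that
\begin{equation}\label{e:Gpsi}
G(\psi F)(0)\le c_1c_2\int F(y)\,dy,\qquad F\ge0 .
\end{equation}

Let $\phi$ be a bounded probability density supported in $B_1$, and let $w:=\wh G\phi$. For $|y|\ge R_1$ we have $w(y)\le\int\phi(y-z)U_Y^\lambda(dz)\le c_1$. So $w\le c_1(\varphi+\eps)$ on $\{R_1\le|y|\le R_2\}$.

Now let $|y|>R_2$, and let $T$ be the time at which $\wh Y$ enters $\oB_{R_2}$. Since jumps have length at most $\rho$, $R_1\le|\wh Y_T|\le R_2$ on $\{T<\infty\}$. Outside $B_{R_2}$ we have $(\wh\sA-\psi)(\varphi+\eps)\le0$. The strong Markov property and optional stopping therefore give
$$
w(y)\le c_1\E_y\Big[e^{-\int_0^T\psi(\wh Y_s)ds}(\varphi+\eps)(\wh Y_T);\,T<\infty\Big]\le c_1(\varphi(y)+\eps).
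$$
Thus $\psi w\le c_1c_2$ everywhere, and $\int\phi\,G(\psi F)\,dx=\int w\psi F\,dy\le c_1c_2\int F\,dy$. For $F\in C_c(\R^d)$ the function $G(\psi F)$ is continuous, by dominated convergence. Letting $\phi$ concentrate at $0$ gives \eqref{e:Gpsi} for such $F$, and hence for all $F\ge0$.

Let ${\bf e}$ be an independent standard exponential variable and $S:=\inf\{t:\int_0^t\psi(X_s)ds>{\bf e}\}$. Apply the hypothesis, conditionally on ${\bf e}$, to $T=S\wedge\sigma\wedge\tau_{B_R}$. We have $X=Y$ before $\sigma$, and $X_\sigma$ has a density bounded by $\|j\|/\lambda$. With $\tau'$ the exit time of $Y$ from $B_R$, we obtain
$$
u(0)\le G(\psi u)(0)+\frac{\|j\|}\lambda\int u\,dy+\|u\|_\infty\,\E_0\Big[e^{-\int_0^{\tau'}\psi(Y_s)ds};\,\tau'<\infty\Big].
$$
On $\{\tau'<\infty\}$ we have $|Y_{\tau'-}|\ge R_2+2$. So before $\tau'$ the process $Y$ spends positive time outside $B_{R_2+1}$, where $\psi=c_2/\eps$. The last term thus tends to zero as $\eps\to0$, and the lemma follows from \eqref{e:Gpsi}. \qed

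\begin{lemma}\label{l:L}
If {\rm(iii)} holds, then for every large $\ell$, {\bf L}$(z,\ell)$ holds with constants independent of $z$. Conversely, if {\bf L}$(z,\ell)$ holds for some $\ell\ge\rho$ and all $z$, then {\rm(iii)} holds.
\end{lemma}
\pf Assume (iii) and let $\ell\ge4R$, with $R$ from Lemma \ref{l:mean}. By translation invariance we may take $x=0$. Let $0\in W\subset B_\ell$ and $u=H_Wf$ be as in {\bf L}.

Let $y\in W\cap B_{\ell/2}$ and let $T\le\tau_{B(y,R)}$ be a stopping time. Since $u=0$ on $B_\ell\setminus W$, we have $u(y)=\E_yu(X_{T\wedge\tau_W})\le\E_yu(X_T)$. By Lemma \ref{l:mean}, $u\le c\int u$ on $B_{\ell/2}$.

Let $\tau:=\tau_{W\cap B_{\ell/4}}$. Dynkin's formula, applied to a non-negative $C_b^2$ function that vanishes at $0$ and equals $1$ outside $B_{\ell/4}$, gives $\P_0(|X_\tau|\ge\ell/4)\le c\,\E_0\tau$. Splitting according to whether $X_\tau\in B_{\ell/2}$ and using \eqref{e:IW}, we get
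$$
u(0)\le\big(c\,\P_0(|X_\tau|\ge\ell/4)+\|j\|\,\E_0\tau\big)\int u\,dy\le c\,\E_0\tau_W\int u\,dy .
$$
By (i), $j(y)\ge c|y|^{-\theta}$ for some $\theta\ge1$ and all $|y|>\rho$. So $P_W(0,z)\ge c|z|^{-\theta}\E_0\tau_W$ for $|z|\ge2\ell$, and {\bf L}$(z,\ell)$ follows.

For the converse let $W:=B_\ell$, and let $g\ge0$ be bounded, integrable and zero on $W$. Put $u(x):=\int g(x+y)U^1(dy)$, so that $\int u=\int g$. Dynkin's formula gives $H_Wu=u+G_Wu$. For $y\in W$ we have $G_Wu(y)\le\E_0\int_0^{\tau_{B_{2\ell}}}u(y+X_t)\,dt$. Therefore
$$
\int H_Wu\,dy\le(1+\E_0\tau_{B_{2\ell}})\int g\,dy .
$$
Let $f:=u\ind_{B_{2\ell}\setminus B_\ell}$. By \eqref{e:IW} and {\bf L}$(z,\ell)$ with $|z|=2\ell$,
$$
\int g\,dU^1=u(0)\le H_Wf(0)+\|j\|\,\E_0\tau_W\int u\,dy\le c\int H_Wu\,dy\le c\int g\,dy .
$$
This is (iii). \qed

\noindent{\bf Proof of Theorem \ref{t:levy}.} By Lemma \ref{l:nu} we may assume (i). For $s>\rho$ and $\tau=\tau_{B_s}$, \eqref{e:IW} gives
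$$
\nu(\{|y|\ge3s\})\,\E_0\tau\le\P_0(|X_\tau|\ge2s)\le\nu(\{|y|\ge s\})\,\E_0\tau .
$$
The two tails are comparable by (i). By \eqref{e:pruitt}, condition (ii) is therefore equivalent to \eqref{e:E} for all large $s$. The theorem now follows from Theorem \ref{t:iff} and Lemma \ref{l:L}. \qed

\section{Examples}\label{s:ex}

\begin{example}{\rm
Suppose that {\bf V}$(z,0)$ holds for all $z$ with a common constant, and that \eqref{e:UP} holds with $r_0=0$. Let $X$ be conservative, with
$$
j(x,y)\asymp\frac1{V(x,d(x,y))\Phi(d(x,y))},\qquad x\ne y .
$$
Here $c^{-1}(R/r)^{\beta_1}\le\Phi(R)/\Phi(r)\le c(R/r)^{\beta_2}$ for $0<r\le R$, with $0<\beta_1\le\beta_2$. Then {\bf J}$(z,0)$ holds for all $z$, and $J(w,B(x,2s)^c)\asymp1/\Phi(s)$ for $w\in B(x,s)$. By \eqref{e:IW} and Theorem \ref{t:iff}, the BHP at infinity holds for all $r>0$ if and only if
$$
\E_x\tau_{B(x,s)}\ge c\,\Phi(s),\qquad x\in\X,\ s>0 .
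$$
This bound follows from two-sided stable-like heat kernel estimates, see \cite[Section 2]{CC}. So \eqref{e:F} holds for all processes with such estimates, whether transient or recurrent. No smoothness of $j$ is required.}
\end{example}

\begin{example}{\rm
Let $\alpha:\R^d\to[\alpha_1,\alpha_2]\subset(0,2)$ be measurable. Let $k(x,y)=k(x,-y)$ be measurable and bounded between two positive constants. Let $X$ be any conservative Hunt process that solves the martingale problem on $C_b^2(\R^d)$ for
$$
\sA f(x)=\frac12\int\big(f(x+y)+f(x-y)-2f(x)\big)\frac{k(x,y)}{|y|^{d+\alpha(x)}}\,dy .
$$
Then {\bf J}$(z,0)$ holds with $\theta=d+2$. Fix a non-negative $\varphi_0\in C_b^2$ with $\varphi_0(0)=0$ and $\varphi_0=1$ outside the unit ball, and put $\varphi:=\varphi_0((\cdot-x)/s)$. For $w\in B(x,s)$,
$$
\sA\varphi(w)\le cs^{-\alpha(w)}\le cJ(w,B(x,2s)^c).
$$
With $\tau=\tau_{B(x,s)}$, Dynkin's formula and \eqref{e:IW} give $\P_x(\tau<\infty)\le c\,\P_x(X_\tau\in\R^d\setminus B(x,2s))$. This implies \eqref{e:E}. Hence \eqref{e:F} holds for all $z_0$, all $r>0$ and all $a>1$.

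If $\alpha(x)<\alpha(x')$, then $j(x,y)/j(x',y)\to\infty$ as $|y|\to\infty$. So for non-constant $\alpha$, both {\bf C2} of \cite{KSV} and {\bf (Jc)} of \cite{CC} fail.}
\end{example}

\begin{example}{\rm
Let $X$ be a L\'evy process satisfying (i). Condition (iii) holds in each of the following two cases.

The first is that $X$ is isotropic unimodal, for instance a subordinate Brownian motion. Then $U^1$ has a radially non-increasing integrable density away from $0$.

The second is that the characteristic exponent satisfies $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\beta$ for some $\beta>0$ and all large $\xi$. Then $Y_t$ has a density $p_t\le c(t\wedge1)^{-d/\beta}$. Since $Y$ has bounded jumps, for each $n$ there is $R$ with $\P_0(|Y_t|>R)\le ct^n$. Taking $n\ge d/\beta$, we get $p_{2t}(y)\le2\|p_t\|_\infty\P_0(|Y_t|>R)\le c$ for all $t>0$ and $|y|>2R$. Finally, $U^1(dy)\le U_Y^{1+\lambda}(dy)+\lambda^{-1}\|j\|\,dy$.

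Now suppose that (iii) holds and $j(y)\asymp|y|^{-d-\alpha}$ for large $|y|$. Evaluating $h$, we find that the BHP at infinity holds exactly when
\begin{itemize}
\item $0<\alpha<1$, or
\item $\alpha=1$ and $\sup_{r>1}\big|\int_{\{1\le|y|<r\}}y\,\nu(dy)\big|<\infty$, or
\item $1<\alpha<2$ and $\E_0X_1=0$.
\end{itemize}
It also holds when (iii) holds and $j(y)\asymp|y|^{-d}(\log|y|)^{-2}$ for large $|y|$. This case is excluded in \cite{KSV}, where {\bf B2-a} and {\bf C2} force $\nu(\{|y'|\ge2|y|\})\le c|y|^dj(y)$.

Condition (iii) cannot be omitted. For a unit vector $e$, consider the compound Poisson process with
$$
\nu(dy)=\delta_e(dy)+\ind_{\{|y|>1\}}|y|^{-d-1/2}\,dy .
$$
It satisfies (i) and (ii), but $U^1$ has an atom at every point $ne$, $n\ge1$. So the BHP at infinity fails. In particular, {\bf L} cannot be dropped from Theorem \ref{t:main} when $r_0>0$.}
\end{example}

\end{document}
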